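\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal curvature and volume terms]{Optimal Curvature and Volume Terms in the Sharp Higher Order Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and let $0<m<\frac n2$. We construct universal curvature invariants $b_l$ such that
\[
\|u\|_{2^\#}^2\le K(m,n)\int_M\Big(|D^mu|^2+\sum_{1\le l\le \frac n2-m}b_l|D^{m-l}u|^2\Big)+\|\bar u\|_{2^\#}^2+B\|u-\bar u\|_1^2 .
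\]
Here $2^\#=\frac{2n}{n-2m}$, $K(m,n)$ is the Euclidean constant, $D^s$ is a derivative of order $s$, and $\bar u$ is the mean of $u$. Every coefficient other than $B$ is optimal, the $b_l$ at each point. This strengthens the inequality of Zeitler and Carletti, and carries the scalar curvature refinement of Li and Ricciardi to all orders. For integer $m$ we also characterize the best second constant in the inequality of Zeitler and Carletti, and prove that extremal functions exist unless that constant equals a concentration threshold. For $m\ge2$ we show that a single term, governed by the scalar and Weyl curvatures, can replace all the $b_l$.
\end{abstract}
\maketitle

\section{Introduction}

For $0<m<\frac n2$ and $2^\#=\frac{2n}{n-2m}$, let $K=K(m,n)$ be the least constant such that $\|u\|_{2^\#}^2\le K\|\Delta^{m/2}u\|_2^2$ on $\R^n$, where $\Delta=-\operatorname{div}\nabla$. It was found by Aubin \cite{Au} and Talenti \cite{Ta} for $m=1$, and in dual form by Lieb \cite{Lieb} for all $m$; see also Swanson \cite{Sw}.

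Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$, with volume $|M|$, scalar curvature $S$ and Weyl tensor $W$. Write $\bar u$ for the mean of $u$. We put $D^su=\nabla\Delta^{(s-1)/2}u$ if $s$ is a positive odd integer, and $D^su=\Delta^{s/2}(u-\bar u)$ for every other real $s$. We take $\|u\|_{H^2_s}^2=\|u\|_2^2+\sum_{i=1}^s\|D^iu\|_2^2$ for integers $s\ge0$, and $\|u\|_{H^2_s}=\|(1+\Delta)^{s/2}u\|_2$ otherwise. When $m$ is an integer, there is a constant $B$ such that
\begin{equation}\label{Z}
\|u\|_{2^\#}^2\le K\|D^mu\|_2^2+B\|u\|_{H^2_{m-1}}^2\qquad\text{for all }u\in H^2_m(M).
\end{equation}
This is due to Hebey--Vaugon \cite{HV} for $m=1$, to Hebey \cite{He2} for $m=2$, and to Zeitler \cite{Ze} and Carletti \cite{Ca} in general. Mazumdar \cite{Ma} had proved it with $K+\epsilon$ in place of $K$. For $0<m<1$, a version with $K+\epsilon$ is in Tan--Yan--Yang \cite{TYY}.

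For $m=1$ and $n\ge6$, Li and Ricciardi \cite{LR} replaced the last term of \eqref{Z} by the optimal scalar curvature term and an $L^{2n/(n+2)}$ remainder. They reached an $L^1$ remainder on locally conformally flat manifolds, and asked for refinements involving the Weyl tensor. For $m\ge2$, Carletti and Robert \cite{CR} studied when the last term of \eqref{Z} can be replaced by $B\|u\|_2^2$, and found that this depends on the curvature. Our main theorem gives all the optimal lower order terms, with no assumption on the manifold. A \emph{curvature invariant of weight $j$} is a universal linear combination of complete contractions of $\nabla^{i_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{i_r}\mathrm{Rm}$ with $\sum_k(i_k+2)=j$.

\begin{theorem}\label{T1}
Let $0<m<\frac n2$ be real and let $L=\lfloor\frac n2-m\rfloor$. There are curvature invariants $b_l$ of weight $2l$, $1\le l\le L$, depending only on $m$ and $n$, with
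\[
b_1=c_{m,n}S,\qquad c_{m,n}=\frac{m\,(3n(n-2)-4(m^2-1))}{12n(n-1)},
\]
and with the following property. For every $(M,g)$ there is $B$ such that for all $u\in H^2_m(M)$,
\begin{equation}\label{main}
\|u\|_{2^\#}^2\le K\int_M\Big(|D^mu|^2+\sum_{l=1}^Lb_l|D^{m-l}u|^2\Big)dv_g+|M|^{\frac2{2^\#}}\bar u^2+B\|u-\bar u\|_1^2 .
\end{equation}
The coefficients $K$ and $|M|^{2/2^\#}$ cannot be lowered. Moreover, suppose the inequality holds with one $b_l$ replaced by a continuous function $\tilde b_l$ and all later terms replaced by $C\|u\|_{H^2_{m-l-1}}^2+C\|u\|_1^2$. Then $\tilde b_l\ge b_l$ everywhere. On some flat tori one cannot take $B=0$.
\end{theorem}

For integers $m\ge2$ we obtain in particular two sharper forms of \eqref{Z}, the second for $n\ge2m+2$:
\begin{align}
\|u\|_{2^\#}^2&\le K\|D^mu\|_2^2+C\|D^{m-1}u\|_2^2+|M|^{-\frac{2m}n}\|u\|_2^2,\label{vol}\\
\|u\|_{2^\#}^2&\le K\int_M\big(|D^mu|^2+c_{m,n}S\,|D^{m-1}u|^2\big)dv_g+C\|u\|_{H^2_{m-2}}^2.\label{scal}
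\end{align}

Next, let $B_0(g)$ be the least $B$ for which \eqref{Z} holds. An \emph{extremal} is a nonzero function giving equality. When $n=2m+1$ and $B>0$, the Green's function of $K\Delta^m+B\sum_{i=0}^{m-1}\Delta^i$ has the form $\kappa\,d(x,x')^{-1}+\mathfrak m_B(x)+o(1)$ as $x'\to x$. Set
\[
\Gamma(B)=\begin{cases}Kc_{m,n}\max_MS-B&\text{if }n\ge2m+2,\\ \max_M\mathfrak m_B&\text{if }n=2m+1.\end{cases}
\]

\begin{theorem}\label{T2}
Let $m$ be an integer with $1\le m<\frac n2$.
\begin{enumerate}
\item[(i)] Suppose \eqref{Z} holds with the constant $B$. Then $\Gamma(B)\le0$, and $B=B_0$ if and only if $\Gamma(B)=0$ or there is an extremal. If $\Gamma(B_0)<0$, the extremals with $\|u\|_{2^\#}=1$ form a nonempty compact subset of $H^2_m(M)$.
\item[(ii)] Let $m\ge2$. For small $R>0$ we have $B_0(R^2g)=(R^n|M|)^{-2m/n}$, and the extremals are the constants. If $n\ge2m+2$ and $\max S>0$, then for large $R$ we have $B_0(R^2g)=Kc_{m,n}R^{-2}\max S$, and there is no extremal.
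\end{enumerate}
\end{theorem}

For example, extremals exist whenever $n\ge2m+2$ and $S\le0$. Our last result replaces all the $b_l$ by one explicit term.

\begin{theorem}\label{T3}
Let $m$ be an integer with $2\le m<\frac n2$. There is $C_0=C_0(m,n)$ with the following property. If $\epsilon>0$ and $h\ge\max(0,S+\epsilon|W|^2)$ is smooth, then for some $B$ and all $u\in H^2_m(M)$,
\[
\|u\|_{2^\#}^2\le K\|D^mu\|_2^2+C_0\int_Mh\,|D^{m-1}u|^2dv_g+|M|^{\frac2{2^\#}}\bar u^2+B\|u-\bar u\|_1^2 .
\]
In particular, one may take $h=0$ if the sectional curvature is nonpositive, or if $g$ is locally conformally flat with $S\le0$.
\end{theorem}

\begin{remark}
For integer $m$, the constant $c_{m,n}$ appears in the test function computations of \cite{CR}. For $m=1$, the alternative in Theorem \ref{T2}(i) goes back to Djadli--Druet \cite{DD} and Druet \cite{Dr}; see Robert \cite{Ro} for related blow-up results in higher order. First order analogues of the case $h=0$ of Theorem \ref{T3} are in \cite{DHV,He1}. For $m\ge3$ and $n\ge2m+4$, the inequality with $L^2$ remainder is proved in \cite{CR} when $S<0$ or $g$ is flat. The $b_l$ are produced by a finite recursion, and we have no closed formula for $l\ge2$. The constant $B$ in \eqref{main} is not explicit.
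\end{remark}

Section 2 proves Theorem \ref{T1}. As in \cite{Ze,LR}, we argue by contradiction and study a concentrating sequence, but we use no equation for it. We build corrected bubbles from the Green's function by a Lyapunov--Schmidt reduction, and expand around them as Bianchi--Egnell \cite{BE} and Chen--Frank--Weth \cite{CFW} do on $\R^n$. Related constructions appear in \cite{Ca,CR,KMS}. Working with the Green's function lets us treat all real $m$ together and expand the energy up to order $n-2m$ in the concentration scale.

Sections 3 and 4 prove Theorems \ref{T2} and \ref{T3}. The latter depends, as in Khuri--Marques--Schoen \cite{KMS}, on the sign of a quadratic form in the Taylor coefficients of the metric. We find this sign by bounding the energy of order $m$ from below by a superposition of first order energies. That computation and the reduction are in Appendix A.

\section{Proof of Theorem \ref{T1}}

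Write $\lambda=n-2m$, $p=2^\#$, $q=\frac p{p-1}$ and $\la y\ra=(1+|y|^2)^{1/2}$. For $s>0$ and small $\mu>0$ put
\[
\omega_s(\mu)=\begin{cases}\mu^{2s}&\text{if }2s<\lambda,\\ \mu^\lambda\log\frac1\mu&\text{if }2s=\lambda,\\ \mu^\lambda&\text{if }2s>\lambda.\end{cases}
\]

We recall the Euclidean facts that we use. The inverse $I$ of $K\Delta^m$ on $\R^n$ is convolution with $\kappa|y|^{-\lambda}$ for some $\kappa>0$, and it has norm $1$ from $L^q$ to $L^p$. The positive multiple $U$ of $\la y\ra^{-\lambda}$ with $\|U\|_p=1$ satisfies $I(U^{p-1})=U$. If $\|F_\alpha\|_q\to1$ and $\la F_\alpha,IF_\alpha\ra\to1$, then after translations and dilations a subsequence converges in $L^q$ to $\pm U^{p-1}$ \cite{Lieb,Lions}.

Let $d\nu=U^pdy$, which stereographic projection identifies with the uniform probability measure on $\mathbb S^n$. For a kernel $k$ define
\[
T_k\phi(y)=\frac{\kappa}{U(y)}\int_{\R^n}\frac{k(y,z)}{|y-z|^\lambda}\,U(z)^{p-1}\phi(z)\,dz,\qquad T=T_1 .
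\]
By the Funk--Hecke formula \cite{Be}, $T$ acts on the space $\cH_j\subset L^2(\nu)$ of spherical harmonics of degree $j$ by $\tau_j=(\frac\lambda2)_j/(n-\frac\lambda2)_j$, where $(a)_j$ is the rising factorial. Thus $1=\tau_0>\tau_1=\frac1{p-1}>\tau_2>\cdots$. Let $\pi$ be the orthogonal projection onto $\cH_1$.

Call an operator on $M$ \emph{admissible} if it is a real symmetric classical pseudodifferential operator of order $2m$ with principal symbol $K|\xi|^{2m}$. Fix a positive definite admissible $Q$ and put
\[
G=Q^{-1},\qquad \|u\|^2=\la Qu,u\ra,\qquad \cD(u)=\|u\|^2-\|u\|_p^2 .
\]
The norm $\|\cdot\|$ is equivalent to that of $H^2_m(M)$.

Fix a small $\delta>0$. Take normal coordinates at $x\in M$, in which $dv_g=J\,dy$. Define $k_x$ by
\begin{equation}\label{kdef}
J(y)^{\frac1p}\,G(\exp_xy,\exp_xz)\,J(z)^{\frac1p}=\kappa|y-z|^{-\lambda}\big(1+k_x(y,z)\big)
\end{equation}
for $|y|,|z|<\delta$, and by $k_x=0$ elsewhere. Let $k=k_{x,\mu}=k_x(\mu\,\cdot,\mu\,\cdot)$. For $\delta$ small, Lemmas \ref{A1} and \ref{A2} give $\|k\|_\infty<\epsilon_0<\tau_1-\tau_2$. They also give functions $\frac12\le v,\psi\le2$, which tend to $1$ locally uniformly as $\mu\to0$, such that
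\begin{equation}\label{LS}
v=T_{1+k}\psi,\qquad \pi v=0,\qquad Y:=\psi-v^{p-1}\in\cH_1 .
\end{equation}
Put $N=\int v^pd\nu$ and $E=E(x,\mu)=(1-\frac2p)(1-N)$. By Lemma \ref{A2},
\begin{equation}\label{exp}
E(x,\mu)=\cA_Q(x,\mu)+O(\mu^\lambda),\qquad \cA_Q(x,\mu)=\sum_{1\le j\le\lambda}e_j(x)\,\omega_{j/2}(\mu).
\end{equation}
All estimates are uniform in $x$ and in the choice of coordinates. The $e_j$ do not change when a smoothing operator is added to $Q$. Hence $\cA_P$ is defined for every admissible $P$.

Let $\Omega=B_0(\delta/\mu)$ and define $\cR=\cR_{x,\mu}:L^p(M)\to L^p(\R^n)$ by
\[
\cR u(y)=\mathbf 1_\Omega(y)\,\mu^{\frac\lambda2}J(\mu y)^{\frac1p}\,u(\exp_x\mu y).
\]
Our bubbles are
\[
V=V_{x,\mu}=Gf,\qquad f=\cR^*(U^{p-1}\psi).
\]
By \eqref{kdef} and \eqref{LS}, $\cR V=Uv-\rho$ on $\Omega$, where $\rho=I(\mathbf 1_{\Omega^c}U^{p-1}\psi)$. Since $\nu(\Omega^c)=O(\mu^n)$, we have
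\[
0\le\rho\le2U,\qquad \int U^{p-1}\rho=O(\mu^n),\qquad \|\rho\|_p=O(\mu^{n/q}).
\]
Outside $B_x(\delta)$ we have $V=O(\mu^{\lambda/2})$. Indeed, $|G|\le Cd^{-\lambda}$, $\|f\|_1\le C\mu^{\lambda/2}$, and $f\le C\mu^{n/q}$ outside $B_x(\delta/2)$. Using $\int v\psi\,d\nu=N$ and $\pi v=0$, we obtain
\begin{gather}
\|V\|^2=N+O(\mu^n),\qquad \|V\|_p^p=N+O(\mu^n),\qquad \pi(\cR V/U)=O(\mu^n),\label{V1}\\
\big\||V|^{p-2}V-f+\cR^*(U^{p-1}Y)\big\|_q=O(\mu^{n/q}).\label{V2}
\end{gather}
As $\mu\to0$ we also have $N\to1$, $\cR V\to U$ in $L^p$, and $f-\cR^*U^{p-1}\to0$ in $L^q$. In particular,
\begin{equation}\label{V3}
\cD(V)=-(1+o(1))E+O(\mu^n).
\end{equation}
Finally, for each $s>0$,
\begin{equation}\label{V4}
\|V\|_1^2\le C\mu^\lambda,\qquad \|V\|_{H^2_{m-s}}^2\asymp\omega_s(\mu).
\end{equation}
To see the second estimate, note that $\|V\|_{H^2_{m-s}}^2\asymp\la f,(1+\Delta)^{-m-s}f\ra$. The kernel of $(1+\Delta)^{-m-s}$ is comparable to $d^{2s-\lambda}$, $1+|\log d|$ or $1$ in the three cases defining $\omega_s$. It remains to integrate, using $f\asymp\mu^{\lambda/2-n}\la d(x,\cdot)/\mu\ra^{-n-2m}$ on $B_x(\delta)$.

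\subsection{Asymptotic Analysis}

We pass to subsequences without comment.

\begin{prop}\label{P1}
Suppose $\|u_\alpha\|_p=1$, $u_\alpha\rightharpoonup0$ in $H^2_m(M)$, and $\limsup\cD(u_\alpha)\le0$. Then $u_\alpha=t_\alpha(V_{x_\alpha,\mu_\alpha}+w_\alpha)$, where $|t_\alpha|\to1$, $\mu_\alpha\to0$, $\|w_\alpha\|\to0$, and for some $c>0$
\begin{equation}\label{key}
t_\alpha^{-2}\,\cD(u_\alpha)\ge-E(x_\alpha,\mu_\alpha)+c\|w_\alpha\|^2-C\mu_\alpha^n .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} Up to sign, $\cR_{x_\alpha,\mu_\alpha}u_\alpha\to U$ in $L^p$ for some $x_\alpha\to x_0$ and $\mu_\alpha\to0$.

Let $F_\alpha=|u_\alpha|^{p-2}u_\alpha$. Then $\|F_\alpha\|_q=1$, and $F_\alpha\to0$ in $L^1$ by Rellich's theorem. From $1=\la F_\alpha,u_\alpha\ra\le\|u_\alpha\|\la F_\alpha,GF_\alpha\ra^{1/2}$ we get $\liminf\la F_\alpha,GF_\alpha\ra\ge1$. Let the probability measure $\varpi$ be the weak limit of $|F_\alpha|^qdv_g$.

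Partition $M$ into finitely many sets $A_i$ of diameter at most $\epsilon$ with $\varpi(\partial A_i)=0$. For $i\ne j$ we have $\la\mathbf 1_{A_i}F_\alpha,G\mathbf 1_{A_j}F_\alpha\ra\to0$. This is because the part of $\mathbf 1_{A_i}F_\alpha$ near $\partial A_i$ is small in $L^q$, while the rest tends to $0$ in $L^1$ and meets a bounded kernel. The terms with $i=j$ are estimated by \eqref{kdef} and $\|I\|=1$. Hence
\[
1\le(1+o_\epsilon(1))\sum_i\varpi(A_i)^{2/q}\le(1+o_\epsilon(1))\max_i\varpi(A_i)^{2/q-1}.
\]
As $q<2$, $\varpi$ is a Dirac mass at some point $x_0$. Read in normal coordinates at $x_0$, $F_\alpha$ is therefore a maximizing sequence for $I$ which concentrates at the origin. The claim follows from the compactness of such sequences. Here and in Step 2, normal coordinates near $x_0$ are taken with respect to a smooth frame.

\textbf{Step 2:} We may also assume $\pi(\cR_{x_\alpha,\mu_\alpha}u_\alpha/U)=0$.

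For $(a,b)$ near $(0,1)\in\R^n\times\R$, replace $(x_\alpha,\mu_\alpha)$ by $(\exp_{x_\alpha}(\mu_\alpha a),b\mu_\alpha)$. Then $\pi(\cR u_\alpha/U)$ is a continuous function of $(a,b)$, and it converges uniformly to $\pi(b^{\lambda/2}U(a+b\,\cdot)/U)$. The limit vanishes at $(0,1)$. Its differential there is invertible, since the functions $\partial_iU/U$ and $\frac\lambda2+y\cdot\nabla U/U$ form a basis of $\cH_1$. Brouwer degree gives zeros $(a_\alpha,b_\alpha)\to(0,1)$.

\textbf{Step 3:} Inequality \eqref{key} holds.

We drop the index $\alpha$. By Step 1, $\la f,u\ra\to1$, so $\|u-V\|^2=\|u\|^2-2\la f,u\ra+\|V\|^2\to0$. Write $u=t(V+w)$ with $\la f,w\ra=0$. Then $t\to1$ and $\|w\|\to0$.

Put $\zeta=\cR w/U$. Step 2 and \eqref{V1} give $\pi\zeta=O(\mu^n)$. Also $\int\zeta\,d\nu=\la\cR^*U^{p-1}-f,w\ra=o(\|w\|)$. So the component of $\zeta$ in $\cH_0\oplus\cH_1$ has norm $\beta=o(\|w\|)+O(\mu^n)$. With $\tau=\tau_2+\epsilon_0$, the Cauchy--Schwarz inequality for $\|\cdot\|$ gives
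\[
\|\zeta\|_{L^2(\nu)}^4=\la\cR^*(U^{p-1}\zeta),w\ra^2\le\|w\|^2\int\zeta\,T_{1+k}\zeta\,d\nu\le\|w\|^2\big(\tau\|\zeta\|_{L^2(\nu)}^2+\beta^2\big).
\]
Thus $\|\zeta\|_{L^2(\nu)}^2\le\tau\|w\|^2+\beta\|w\|$, and
\[
\int_M|V|^{p-2}w^2=\|\zeta\|_{L^2(\nu)}^2+o(\|w\|^2)\le(\tau+o(1))\|w\|^2+C\mu^n .
\]
By \eqref{V2} and the bound on $\pi\zeta$, we have $\int_M|V|^{p-2}Vw=O(\mu^n+\mu^{n/q}\|w\|)$. Since $q<2$, this is $O(\mu^n)+o(\|w\|^2)$. Young's inequality, Taylor's formula and \eqref{V1} now give
\begin{align*}
\cD(V+w)&\ge\|V\|^2+\|w\|^2-\tfrac2p\|V+w\|_p^p-1+\tfrac2p\\
&\ge-E+\big(1-(p-1)\tau-o(1)\big)\|w\|^2-C\mu^n .
\end{align*}
As $(p-1)\tau<1$, the proof is complete.
\end{proof}

It follows by normalization that $\liminf\cD(u_\alpha)\ge0$ for every weakly null sequence. We deduce:
\begin{itemize}
\item[$(*)$] If $\|u_\alpha\|_p=1$, $\limsup\cD(u_\alpha)\le0$, $u_\alpha\rightharpoonup u\ne0$ and $\cD(u)\ge0$, then $u_\alpha\to u$ in $H^2_m(M)$.
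\end{itemize}
Indeed, let $a=\|u\|_p^p\in(0,1]$. The Brezis--Lieb lemma gives
\[
1\ge\|u\|^2+\limsup\|u_\alpha-u\|^2\ge a^{2/p}+(1-a)^{2/p}.
\]
Hence $a=1$, and then $\|u_\alpha-u\|\to0$.

\subsection{Main Argument}

Let $\Pi_\alpha$ be the spectral projection of $\Delta$ for the interval $(0,\alpha]$. For $\bar u=0$ we have
\begin{equation}\label{spec}
\|u\|_2^2\le\|\Pi_\alpha u\|_2^2+\alpha^{-m}\|D^mu\|_2^2 .
\end{equation}
For every $u$ we have $\|\Pi_\alpha u\|_2\le C_\alpha\|u-\bar u\|_1$. So the finite rank remainder below is bounded by the one in \eqref{main}.

\begin{prop}\label{P2}
Let $P$ be admissible, with $P1=0$ and $\cA_P(x,\mu)\le C\mu^\lambda$ for all $x$ and all small $\mu$. Then for some $\alpha>0$ and all $u\in H^2_m(M)$,
\[
\|u\|_p^2\le\la Pu,u\ra+|M|^{\frac2p}\bar u^2+\alpha\|\Pi_\alpha u\|_2^2 .
\]
\end{prop}

\begin{proof}
By G\aa rding's inequality and \eqref{spec}, the right side is positive definite for some $\alpha=\alpha_0$. Let $Q$ be the corresponding operator. If the proposition is false, there are functions $u_\alpha$, $\alpha\to\infty$, with
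\begin{equation}\label{contra}
\|u_\alpha\|_p=1,\qquad \cD(u_\alpha)+\alpha\|\Pi_\alpha u_\alpha\|_2^2<0 .
\end{equation}
They are bounded in $H^2_m(M)$ and $\Pi_\alpha u_\alpha\to0$, so their weak limit is a constant.

Suppose this constant is not zero. Since $\cD$ vanishes on constants, $(*)$ shows that $z_\alpha=u_\alpha-\bar u_\alpha$ tends to $0$ in $H^2_m(M)$. We have $\|u_\alpha\|^2=|M|^{2/p}\bar u_\alpha^2+\|z_\alpha\|^2$. Taylor's formula, whose linear term vanishes, and \eqref{spec} give
\[
\cD(u_\alpha)\ge\|z_\alpha\|^2-C\|z_\alpha\|_2^2-C\|z_\alpha\|_p^p\ge-C\|\Pi_\alpha u_\alpha\|_2^2 .
\]
This contradicts \eqref{contra}.

So $u_\alpha\rightharpoonup0$. Proposition \ref{P1} and \eqref{exp} yield, with $V_\alpha=V_{x_\alpha,\mu_\alpha}$,
\[
c\|w_\alpha\|^2+\alpha\|\Pi_\alpha(V_\alpha+w_\alpha)\|_2^2\le C\mu_\alpha^\lambda .
\]
Therefore $\mu_\alpha^{-\lambda/2}w_\alpha\rightharpoonup w$ in $H^2_m(M)$. On the other hand, $\mu_\alpha^{-\lambda/2}QV_\alpha$ tends to $c_0\delta_{x_0}$, where $c_0=\int U^{p-1}$. Thus $\mu_\alpha^{-\lambda/2}V_\alpha\to c_0G(x_0,\cdot)$ as distributions. The last display shows that $c_0G(x_0,\cdot)+w$ is orthogonal to every nonconstant eigenfunction, so it is constant. Then $G(x_0,\cdot)\in H^2_m(M)\subset L^p(M)$. This is impossible, because $G\sim\kappa d^{-\lambda}$ near the diagonal and $\lambda p=2n$.
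\end{proof}

We now construct the $b_l$. Put $b_0=1$ and
\[
P_l=K\sum_{i=0}^l(D^{m-i})^*\,b_i\,D^{m-i}.
\]
Suppose curvature invariants $b_1,\dots,b_{l-1}$ have been chosen so that the coefficients $e_j$ of $P_{l-1}$ vanish for $j<2l$. By Lemma \ref{A2}(ii), its coefficient $e_{2l}$ is a curvature invariant of weight $2l$. Set $b_l=e_{2l}/\theta_l$, with $\theta_l>0$ as in Lemma \ref{A2}(iii). Then the coefficients of $P_l$ vanish for $j\le2l$. Those of odd index always vanish, which both starts and continues the induction. We arrive at $\cA_{P_L}=0$, and Proposition \ref{P2} proves \eqref{main}.

To identify $b_1$ when $\lambda\ge2$, we use the unit sphere. By Beckner \cite{Be}, the operator
\[
Q=K\,\frac{\Gamma(\Lambda+\frac12+m)}{\Gamma(\Lambda+\frac12-m)},\qquad \Lambda=\Big(\Delta+\frac{(n-1)^2}4\Big)^{\frac12},
\]
where $\Gamma$ is Euler's function, satisfies $\cD\ge0$. Equality holds for the conformal images of a constant, which include a normalized weakly null sequence. So \eqref{V3} and \eqref{key} give $E(x_\alpha,\mu_\alpha)=O(\mu_\alpha^n)$ along a sequence. By Stirling's formula,
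\[
K^{-1}Q=\Lambda^{2m}-\tfrac{m(4m^2-1)}{12}\Lambda^{2m-2}+\dots=\Delta^m+n(n-1)c_{m,n}\Delta^{m-1}+\cdots .
\]
Lemma \ref{A2}(iii) gives $E=\theta_1(b_1-n(n-1)c_{m,n})\omega_1+o(\omega_1)$. Hence $b_1=n(n-1)c_{m,n}$ on the sphere. Every invariant of weight $2$ is a multiple of $S$, so $b_1=c_{m,n}S$.

It remains to prove optimality. For $K$, test with $V_{x,\mu}$ and let $\mu\to0$. For $|M|^{2/p}$, test with a constant.

Suppose the inequality holds with $\tilde b_l$, and $\tilde b_l(x)<b_l(x)$ at some point. After increasing $\tilde b_l$ slightly, we may assume it is smooth. Let $Q$ be $P_l$ with $\tilde b_l$ in place of $b_l$, made positive by a smoothing operator. The assumed inequality and \eqref{V4} give $\cD(V_{x,\mu})\ge-C\omega_{l+1}=o(\omega_l)$. But \eqref{V3} and Lemma \ref{A2}(iii) give $\cD(V_{x,\mu})\sim\theta_l(\tilde b_l-b_l)(x)\,\omega_l$, a contradiction.

On a flat torus all $b_l$ with $l\ge1$ vanish. If \eqref{main} holds there with $B=0$, expansion at $u=1$ gives $K\lambda_1^m\ge(p-1)|M|^{-2m/n}$, where $\lambda_1$ is the first positive eigenvalue. This fails for long tori of volume one. \qed

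\section{Proof of Theorem \ref{T2}}

We apply Section 2 to $Q=K\Delta^m+B\sum_{i=0}^{m-1}\Delta^i$, so that \eqref{Z} reads $\cD\ge0$. We claim that for some $c>0$,
\begin{equation}\label{Gam}
\sup_xE(x,\mu)=(c\,\Gamma(B)+o(1))\,\omega_1(\mu).
\end{equation}
For $\lambda\ge2$ this holds because $e_1=0$ and $e_2=\theta_1(b_1-B/K)$.

Let $\lambda=1$. The operator $G-K^{-1}(1+\Delta)^{-m}$ has order $-n-1$, so its kernel is $C^{0,1/2}$. By the heat kernel expansion, the kernel of $K^{-1}(1+\Delta)^{-m}$ differs from $\kappa/d$ near the diagonal by a $C^{0,1/2}$ function. Hence
\[
k_x(y,z)=\kappa^{-1}\mathfrak m_B(x)|y-z|+O\big((|y|+|z|)^{3/2}\big).
\]
We apply Lemma \ref{A1}, with $a_1=a_2=\frac34$ in the second order remainder. This gives $E=c\,\mathfrak m_B(x)\mu+O(\mu^{3/2})$, which proves \eqref{Gam}.

Assume \eqref{Z} holds. Then \eqref{V3} and \eqref{Gam} give $\Gamma(B)\le0$. If $\Gamma(B)=0$, then by \eqref{V4} there are bubbles with $\cD(V)=o(\|V\|_{H^2_{m-1}}^2)$, so $B=B_0$. The same conclusion is clear if there is an extremal.

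Conversely, let $B=B_0$ and $\Gamma(B_0)<0$. By minimality of $B_0$ there is a sequence with $\|u_\alpha\|_p=1$ and $\cD(u_\alpha)=o(\|u_\alpha\|_{H^2_{m-1}}^2)$. Any such sequence is bounded in $H^2_m(M)$. If it were weakly null, then \eqref{key}, \eqref{Gam} and \eqref{V4} would give
\[
\cD(u_\alpha)\ge c\big(\omega_1(\mu_\alpha)+\|w_\alpha\|^2\big)\ge c'\|u_\alpha\|_{H^2_{m-1}}^2,
\]
which is absurd. By $(*)$, a subsequence converges strongly to an extremal. Applied to a sequence of extremals, the same argument gives compactness. This proves (i).

Written in terms of $g$, inequality \eqref{Z} for the metric $R^2g$ is
\[
\|u\|_p^2\le K\|D^mu\|_2^2+BR^{2m}\|u\|_2^2+B\sum_{i=1}^{m-1}R^{2(m-i)}\|D^iu\|_2^2 .
\]
Constant functions force $B\ge R^{-2m}|M|^{-2m/n}$. For this value of $B$, the coefficient of $\|D^{m-1}u\|_2^2$ tends to infinity as $R\to0$. By \eqref{vol}, the inequality then holds for small $R$, strictly unless $u$ is constant.

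If $\lambda\ge2$ and $\max S>0$, part (i) forces $B\ge Kc_{m,n}R^{-2}\max S>0$. For this value of $B$, the coefficients of all terms of order at most $m-2$ tend to infinity as $R\to\infty$. By \eqref{scal}, the inequality then holds for large $R$, strictly unless $u=0$. \qed

\section{Proof of Theorem \ref{T3}}

Let $P=K\Delta^m+C_0(D^{m-1})^*hD^{m-1}$. By Proposition \ref{P2}, it suffices to show that $\cA_P\le C\mu^\lambda$. If $\lambda=1$ then $\cA_P=0$, so let $\lambda\ge2$. Fix $x$, evaluate $S$, $W$ and $h$ at $\exp_x(\mu y)$, and put
\[
\varsigma=\mu^2\int_{B_0(1)}(2h-S)\,dy .
\]
By hypothesis, $2h-S$ bounds each of $h$, $|S|$ and $\epsilon|W|^2$. Let $\mathbf h$, $\mathbf S$, $\mathbf W$ be the Taylor polynomials of degree $\lambda-2$ in $y$ of $\mu^2h$, $\mu^2S$ and the components of $\mu^2W$. All norms on such polynomials are equivalent, so
\begin{equation}\label{jets}
|\mathbf h|+|\mathbf S|\le C(\varsigma+\mu^{\lambda+1}),\qquad |\mathbf S|+|\mathbf W|\le C(\mu\sqrt\varsigma+\mu^{\lambda+1}).
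\end{equation}

By Lemma \ref{A3},
\begin{equation}\label{split}
\cA_P=\mu^2\int_\Omega\big(S\,\Theta-C_0h|D^{m-1}U|^2\big)dy+\sum_{l=1}^Le'_{2l}\,\omega_l+O(\mu^\lambda).
\end{equation}
On $|y|\ge1$ we have $\Theta\le C(m,n)|D^{m-1}U|^2$. Equivalence of norms also gives
\[
\int_{|y|<1}h\le C(m,n)\int_{1<|y|<2}h+O(\mu^{\lambda-1}).
\]
So for a suitable $C_0(m,n)$, the first term of \eqref{split} is at most
\[
-\mu^2\int_\Omega(2h-S)\Theta\,dy+C\mu^\lambda\le-c\varsigma+C\mu^\lambda .
\]

For the second term, write $g\sim dy^2+\sum_{j\ge2}\gamma_j$ in normal coordinates. Here $\gamma_j$ lies in the space $\mathcal G_j$ of symmetric tensors whose coefficients are homogeneous polynomials of degree $j$ and which satisfy $\gamma_j(y)y=0$. Let $X=(\mu^j\gamma_j)_{2\le j\le\lambda}$, so that $|X|+|\mathbf h|\le C\mu^2$. Then $e'_{2l}\omega_l$ is a fixed polynomial in $(X,\mathbf h)$ with no constant or linear part, multiplied by $\log\frac1\mu$ if $2l=\lambda$. The terms containing $\mathbf h$ are $O(\mu^2|\mathbf h|\log\frac1\mu)$.

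Let $\mathcal K_j\subset\mathcal G_j$ be the subspace on which the linearized scalar and Weyl curvatures vanish, and let $\gamma\in\mathcal K_j$. Since $n\ge4$, the Bianchi identity shows that the linearized Schouten tensor of $\gamma$ is a Codazzi tensor, hence a Hessian. Subtracting a conformal perturbation leaves a tensor with zero linearized curvature. Thus $\gamma=\frac4{n-2}\eta\,dy^2+\mathcal L_Zdy^2$, with $\eta$ and the vector field $Z$ homogeneous polynomials of degrees $j$ and $j+1$. The condition on the scalar curvature says that $\eta$ is harmonic.

No nonzero element of $\mathcal G_j$ has the form $\mathcal L_Zdy^2$: contracting twice with $y$ gives $y\cdot Z=0$, and contracting once then gives $jZ=0$. So $\gamma$ is the leading term in normal coordinates of the metric $(1+\eta)^{4/(n-2)}dy^2$. In particular, $\mathcal K_j$ is an equivariant image of the harmonic polynomials of degree $j$. These are irreducible and pairwise inequivalent under $O(n)$.

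By Schur's lemma, the quadratic part of $e'_{2l}$ restricted to $\bigoplus_j\mathcal K_j$ therefore equals $-\beta_l|\gamma_l|^2$ for a constant $\beta_l$, when $2\le l\le L$. Lemma \ref{A4} shows that $\beta_l>0$ if $2l<\lambda$, and $\beta_l\ge0$ if $2l=\lambda$. Also $e'_2=0$.

Let $X^\perp$ be the component of $X$ orthogonal to $\bigoplus_j\mathcal K_j$. It is controlled by the linear parts of $\mathbf S$ and $\mathbf W$, so \eqref{jets} gives
\[
|X^\perp|\le C\big(\mu\sqrt\varsigma+|X|^2+\mu^{\lambda+1}\big).
\]
The components of $X$ with $2j\ge\lambda$ are $O(\mu^{\lambda/2})$. Collecting terms, we get
\begin{align*}
\cA_P&\le-c\varsigma-c|X|^2+C\log\tfrac1\mu\,\big(\mu^2|\mathbf h|+|X||X^\perp|+|X|^3\big)+C\mu^\lambda\\
&\le-\big(c-C\mu\log\tfrac1\mu\big)\big(\varsigma+|X|^2\big)+C\mu^\lambda .
\end{align*}
This is at most $C\mu^\lambda$ for small $\mu$. For the last assertion of the theorem, note that nonpositive sectional curvature implies $|W|\le-C(n)S$. \qed

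\appendix
\section{Technical Lemmas}

For functions and kernels on $\R^n$ we use the weighted norms
\[
\|\phi\|_{(a)}=\sup\la y\ra^{-a}|\phi(y)|,\qquad \|k\|_{(a)}=\sup(\la y\ra+\la z\ra)^{-a}|k(y,z)| .
\]

\begin{lem}\label{A1}
There are $\epsilon_0\in(0,\tau_1-\tau_2)$ and smooth $O(n)$-equivariant maps $k\mapsto v,\psi\in L^\infty$, defined for symmetric kernels with $\|k\|_\infty<\epsilon_0$, which solve \eqref{LS}. They satisfy $\frac12\le v,\psi\le2$, and $v=\psi=1$ for $k=0$. Let $E(k)=(1-\frac2p)(1-\int v^pd\nu)$. If $a_i\ge0$ and $a=a_1+\dots+a_r\le\lambda+m$, then the derivatives of order $r$ at $k$ in the directions $k_1,\dots,k_r$ satisfy
\[
\|d^rv\|_{(a)}+\|d^r\psi\|_{(a)}+|d^rE|\le C_r\prod_i\|k_i\|_{(a_i)} .
\]
At $k=0$ they extend multilinearly, with the same bounds, to all kernels for which the right side is finite. Moreover $dE(0)k=\int T_k1\,d\nu$.
\end{lem}

\begin{proof}
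Direct integration gives $T\la\cdot\ra^m\le C$ and $T\la\cdot\ra^{\lambda+m}\le C\la\cdot\ra^\lambda$. By H\"older's inequality, for $a,b\ge0$ with $a+b\le\lambda+m$,
\begin{equation}\label{Tw}
\|T\phi\|_{((a-m)_+)}\le C\|\phi\|_{(a)},\qquad \|T_k\phi\|_{(a+b)}\le C\|k\|_{(a)}\|\phi\|_{(b)} .
\end{equation}
Also $\la\cdot\ra^{\lambda+m}\in L^1(\nu)$, since $\lambda+m<n$.

Write $v=1+\phi-\pi\phi$ and $\psi=v^{p-1}+\pi\phi$. We must solve $F(\phi,k):=v-T_{1+k}\psi=0$. The map $F$ is smooth near $(0,0)$ in $L^\infty$. We have $F(0,0)=0$ and $\partial_\phi F(0,0)=1-A$, where $A=(p-1)T+\tau_1\pi$. On the sphere, $A$ is convolution with an integrable kernel, so it is compact on $L^\infty$. None of its eigenvalues is $1$. Hence $1-A$ is invertible on $L^\infty$, and the implicit function theorem gives $\phi(k)$. Equivariance follows from uniqueness.

By \eqref{Tw}, a fixed power $A^j$ maps each weighted space with $a\le\lambda+m$ into $L^\infty$. So $1-A$ is invertible on these spaces, with inverse $1+\dots+A^{j-1}+(1-A)^{-1}A^j$. For small $\epsilon_0$, the operator $\partial_\phi F(\phi(k),k)$ is a small perturbation of $1-A$ on them, and is uniformly invertible too.

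Differentiate $F(\phi(k),k)=0$ in the directions $k_1,\dots,k_r$. This expresses $\partial_\phi F\,(d^r\phi)$ as a sum of terms in which $T_{1+k}$ or some $T_{k_i}$ acts on a bounded function times a product of lower derivatives of $\phi$ and $\pi\phi$. Each $k_i$ occurs exactly once in each term. The bounds follow by induction from \eqref{Tw}, and the same recursion defines the extensions.

Finally, integrating the linearized equation at $k=0$ gives $(2-p)\int dv\,d\nu=\int T_k1\,d\nu$. This is the formula for $dE(0)$.
\end{proof}

\begin{lem}\label{A2}
Let $Q$ be positive definite and admissible. Then $\sup_x\|k_x\|_\infty\to0$ as $\delta\to0$, and for small $\delta$ the following hold.
\begin{enumerate}
\item[(i)] The expansion \eqref{exp} holds. Each $e_j(x)$ depends only on the germs at $x$ of $g$ and of the homogeneous components of the symbol of $Q$.
\item[(ii)] Suppose $Q=K\Delta^m+\sum_{l\ge1}(D^{m-l})^*h_lD^{m-l}$ up to a smoothing operator, the sum being finite. In normal coordinates, give the Taylor coefficients of degree $i$ of $g$ the weight $i$, and those of $h_l$ the weight $2l+i$. Then $e_j(x)$ is a universal $O(n)$-invariant polynomial of weight $j$ in these coefficients. It vanishes for odd $j$. It is a curvature invariant if each $h_l$ is a curvature invariant of weight $2l$.
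\item[(iii)] Let $1\le l\le L$. Adding to $Q$ an operator of order $2m-2l$ with principal symbol $Kh(x)|\xi|^{2m-2l}$ leaves $e_j$ unchanged for $j<2l$. It changes $e_{2l}$ by $-\theta_lh$, where $\theta_l=\theta_l(m,n)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $G$ is classical of order $-2m$. Up to a bounded function, the symbol component of degree $-2m-j$ contributes to its kernel a term smooth in $y$ and homogeneous of degree $j-\lambda$ in $y-z$, if $j<\lambda$. If $j=\lambda$, it contributes a smooth multiple of $\log|y-z|$. The rest of the symbol is integrable and contributes a bounded kernel. Taylor expansion in $y$ and of $J$ gives, for $|y|,|z|<\delta$,
\[
k_x(y,z)=\sum_{1\le j<\lambda}k^{(j)}(y,z)-\ell(x)|y-z|^\lambda\log|y-z|+O\big((|y|+|z|)^\lambda\big).
\]
Here $k^{(j)}$ is symmetric, homogeneous of degree $j$, and $O((|y|+|z|)^j)$. Also $\ell=0$ unless $\lambda$ is an integer. The first assertion follows.

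On the set where $k_{x,\mu}$ was defined to be zero, we have $\mu(|y|+|z|)\ge\delta$. We therefore obtain
\begin{gather}
\Big\|k_{x,\mu}-\sum_{1\le j<a}\mu^jk^{(j)}\Big\|_{(a)}\le C_a\mu^a\qquad(0\le a<\lambda),\label{k1}\\
\Big\|k_{x,\mu}-\sum_{1\le j<\lambda}\mu^jk^{(j)}-\ell\,\mu^\lambda\log\tfrac1\mu\,|y-z|^\lambda\Big\|_{(\lambda+m)}\le C\mu^\lambda.\label{k2}
\end{gather}
Taking a small $a>0$ in \eqref{k1} shows that $v,\psi\to1$ locally uniformly.

(i) Let $E_r=d^rE(0)/r!$ and fix an integer $r_0>\max(1,\lambda)$. Taylor's formula, with $a_i=\lambda/r_0$ in the remainder, gives
\[
E(k_{x,\mu})=\sum_{1\le r<r_0}E_r(k_{x,\mu},\dots,k_{x,\mu})+O(\mu^\lambda).
\]
Expand the first argument of $E_r$ by \eqref{k2}. In the term containing $\mu^{j_1}k^{(j_1)}$, expand the second argument by \eqref{k1} with $a=\lambda-j_1$, and continue in this way. Each error is $O(\mu^\lambda)$, as we see by measuring the unexpanded arguments in $\|\cdot\|_{(0)}$. For $r\ge2$ the logarithmic term is also $O(\mu^\lambda)$, by \eqref{k1} with a small $a>0$ in the second argument. This proves \eqref{exp}, with
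\begin{equation}\label{ej}
e_j=\sum_r\sum_{j_1+\dots+j_r=j}E_r(k^{(j_1)},\dots,k^{(j_r)})\quad(j<\lambda),\qquad e_\lambda=\ell\,E_1(|y-z|^\lambda).
\end{equation}
Locality follows from the construction of a parametrix.

(ii) We use Seeley's construction of the powers of $\Delta$ \cite{Se} and the symbol formulas for products and parametrices. They show that every $y$-derivative at $0$ of a homogeneous component of the symbol of $G$ is a finite sum of functions $\xi^\beta|\xi|^s$, with coefficients that are universal polynomials in the Taylor coefficients. So $k^{(j)}$ is a finite combination of fixed kernels with polynomial coefficients. By scaling these have weight $j$, and $\ell$ has weight $\lambda$.

By \eqref{ej}, $e_j$ is a polynomial of weight $j$. It is $O(n)$-invariant because $E$ is. The map $y\mapsto-y$ multiplies it by $(-1)^j$, so it vanishes for odd $j$. The last assertion is Weyl's theorem on orthogonal invariants.

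(iii) The change in $G$ has order $-2m-2l$ and principal symbol $-K^{-1}h|\xi|^{-2m-2l}$. So the $k^{(j)}$ with $j<2l$ do not change. If $2l<\lambda$, then $k^{(2l)}$ changes by $-ch(x)|y-z|^{2l}$. If $2l=\lambda$, then $\ell$ changes by $-ch(x)$. In both cases $c>0$. Now use \eqref{ej} and $E_1(|y-z|^{2l})>0$.
\end{proof}

In the last two lemmas $m\ge2$ is an integer. Write $U_i=\Delta^iU=\phi_i(t)$ on $\R^n$, where $t=1+|y|^2$. We have
\[
\Delta t^{-s}=4s(\tfrac n2-1-s)t^{-s-1}+4s(s+1)t^{-s-2}.
\]
By induction, for $0\le i\le m$,
\begin{equation}\label{phi}
\phi_i(t)=U(0)\,4^i\sum_{k=0}^i\binom ik\big(\tfrac\lambda2\big)_{i+k}\,(m-i)_{i-k}\;t^{-\frac\lambda2-i-k}.
\end{equation}
For $i<m$ all the coefficients are positive.

\begin{lem}\label{A3}
There is a positive continuous radial function $\Theta$ on $\R^n$, comparable to $|D^{m-1}U|^2$ on $|y|\ge1$, with the following property. For $P=K\Delta^m+(D^{m-1})^*hD^{m-1}$,
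\[
\cA_P=\mu^2\int_\Omega\big(S(\exp_x\mu y)\,\Theta-h(\exp_x\mu y)\,|D^{m-1}U|^2\big)dy+\sum_{l=1}^Le'_{2l}\,\omega_l+O(\mu^\lambda),
\]
where $e'_{2l}$ is a universal invariant polynomial of weight $2l$ with no linear part.
\end{lem}

\begin{proof}
With $r=|y|$, put
\[
\Phi=K\sum_{i=0}^{m-1}\partial_rU_i\,\partial_rU_{m-1-i},\qquad \Theta(r)=\frac12\int_r^\infty(s^2-r^2)\,\Phi(s)\,\frac{ds}s .
\]
By \eqref{phi}, $\Theta>0$, and $|D^{m-1}U|^2>0$ for $r>0$. At infinity each has the form $cr^{2-n-\lambda}(1+O(r^{-2}))$ with $c>0$. Taylor expansion therefore shows that the integral term in the lemma equals $\sum_l\hat e_{2l}\omega_l+O(\mu^\lambda)$. Here $\hat e_{2l}$ is a fixed combination of the coefficients of $r^{2l-2}$ in the spherical means of $S$ and $h$.

Set $e'_{2l}=e_{2l}-\hat e_{2l}$. Its linear part is invariant, so it is determined by its values on rotationally symmetric data. It thus suffices to show that $e'_{2l}=0$ when, near $x$,
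\[
g=dr^2+r^2J^{\frac2{n-1}}g_{\mathbb S^{n-1}},\qquad J=1+\epsilon r^{2l},\qquad h=\epsilon'r^{2l-2}.
\]

In this case $k^{(j)}=0$ for $j<2l$. Let $f_0=\cR^*U^{p-1}$. Lemma \ref{A1}, with $a_1=a_2=l+\frac12$ in the remainder, gives $E=\la f_0,Gf_0\ra-1+o(\omega_l)$.

Rescale the metric by $\mu^{-2}$, so that $J=1+\epsilon\mu^{2l}r^{2l}$. Let $u$ be $U$ cut off at distance of order $\delta/\mu$. On radial functions, $\Delta_g=\Delta-(\partial_r\log J)\partial_r$. Hence
\[
\Delta_g^mU=U_m-\sum_{i=0}^{m-1}\Delta_g^{m-1-i}(\partial_r\log J\;\partial_rU_i).
\]
It follows that $|Qu-f_0|\le C\mu^{2l}(1+d(x,\cdot))^{2l-n}$, and so $\|Qu-f_0\|_q^2=o(\omega_l)$. Therefore
\[
E=2\la f_0,u\ra-\la Qu,u\ra-1+o(\omega_l).
\]
In this expression, the terms of higher order in $(\epsilon,\epsilon')$ are bounded by $C\mu^{4l}\int_\Omega\la y\ra^{4l-n-\lambda}=o(\omega_l)$. The cutoff, boundary and smoothing terms are $O(\mu^\lambda)$. Integrating by parts, we find
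\[
E=-\epsilon\mu^{2l}\int_\Omega r^{2l}(\Phi-\Psi)-\epsilon'\mu^{2l}\int_\Omega r^{2l-2}|D^{m-1}U|^2+o(\omega_l),
\]
where $\Psi=\frac2pU^p+K\sum_{i=1}^{m-1}U_iU_{m-i}$.

The equations $\Delta U_i=U_{i+1}$ and $KU_m=U^{p-1}$ give $\partial_r(\Phi+\Psi)=-\frac{2(n-1)}r\Phi$. By this identity and Fubini's theorem, up to errors $O(\mu^{2l-\lambda})$,
\[
\int_\Omega r^{2l}(\Phi-\Psi)=\frac{2(2l+1)}{n+2l}\int_\Omega r^{2l}\Phi=2(2l+1)(n+2l-2)\int_\Omega r^{2l-2}\Theta .
\]
The unscaled metric has $S=-2\epsilon(2l+1)(n+2l-2)r^{2l-2}+O(r^{4l-2})$. Hence $e_{2l}=\hat e_{2l}$.
\end{proof}

\begin{lem}\label{A4}
Let $\eta\ne0$ be a homogeneous harmonic polynomial of degree $l$, with $2\le l\le L$. Suppose $g=(1+\eta)^{4/(n-2)}dz^2$ near $x=0$, and $h=0$. Then $e'_{2l}(x)\le0$, and the inequality is strict if $2l<\lambda$.
\end{lem}

\begin{proof}
By locality we may assume that $(M,g)$ is conformal to the round sphere, with $z$ a stereographic coordinate. We may also take $Q=K(\Delta+\chi)^m$, where $\chi=\frac{n-2}{4(n-1)}S$ vanishes near $x$. Since $\gamma_j=0$ for $j<l$, Lemma \ref{A3} gives $E=e'_{2l}\omega_l+O(\omega_{l+1})$. So it suffices to prove
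\begin{equation}\label{goal}
E\le-c\mu^{2l}+C\omega_{l+1}.
\end{equation}
Rescale the metric by $\mu^{-2}$, and rescale $V$ so as to preserve $\|V\|$ and $\|V\|_p$. Now $\chi=O(\mu^2)$, $\chi$ vanishes on $\Omega$, and the total volume is $O(\mu^{-n})$.

\emph{The functions $t_i$.} For $0\le i<m$, let $V_i=(\Delta+\chi)^iV=K^{-1}(\Delta+\chi)^{i-m}f$. The kernel of $(\Delta+\chi)^{i-m}$ is positive and comparable to $d^{-\lambda-2i}$. Hence $V_i\asymp(1+d(x,\cdot))^{-\lambda-2i}$. By \eqref{phi} we can write $V_i=\phi_i(t_i)$, where $t_i\asymp1+d(x,\cdot)^2$ is of class $C^1$.

Note that $l+1<\lambda$. Lemma \ref{A1} and \eqref{k1} give $\psi=1+\mu^l\,d\psi(0)k^{(l)}+O((\mu\la y\ra)^{l+1})$. The expansion \eqref{k1} applies equally to the kernel of $(\Delta+\chi)^{i-m}$, with $m-i$ in place of $m$. We integrate, using
\[
\int|y-z|^{-\lambda-2i}\la z\ra^{a-n-2m}dz\le C\la y\ra^{a-\lambda-2i}\qquad(0\le a\le\lambda).
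\]
We find that on $\Omega$ each of $V_i/U_i$, $t_i/\la y\ra^2$ and $J$ has the form
\begin{equation}\label{form}
1+\mu^l\vartheta(y)+O\big((\mu\la y\ra)^{l+1}\big),\qquad |\vartheta|\le C\la y\ra^l ,
\end{equation}
with $\vartheta$ linear and $O(n)$-equivariant in $\eta$. There is no nonzero invariant linear functional on harmonic polynomials of degree $l$. So $\vartheta$ has mean zero on every sphere about $0$.

\emph{Reduction to first order.} Put
\[
X_i=\phi_i'\phi_{m-1-i}',\qquad A_i(t)=-\int_t^\infty\phi_i'\phi_{m-i},\qquad H_i=A_i+A_{m-1-i},
\]
and $\mathcal F_i=\int_M\big(X_i(t_i)|\nabla t_i|^2-H_i(t_i)\big)$. Since the $\phi_i$ decrease to $0$, Young's inequality gives
\[
\phi_{i+1}(s)\,\phi_{m-1-i}(t)\le A_{i+1}(s)+A_{m-1-i}(t),
\]
with equality for $s=t$.

Let $k=\lfloor m/2\rfloor$. For $i<k$, test the equation $(\Delta+\chi)V_i=V_{i+1}$ with $\phi_{m-1-i}(t_i)$. The term containing $\chi$ is $O(\mu^\lambda)$, so
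\[
\mathcal F_i\le\int_MA_{i+1}(t_{i+1})-\int_MA_i(t_i)+C\mu^\lambda .
\]
We have $A_0=\phi_0^p/(Kp)$. If $m=2k$ then $2A_k=\phi_k^2$. If $m=2k+1$ then $\mathcal F_k=\int_M(|\nabla V_k|^2-2A_k(t_k))$. Summing over $i$ gives
\[
K\sum_{0\le i\le\frac{m-1}2}n_i\mathcal F_i\le\|V\|^2-\tfrac2p\|V\|_p^p+C\mu^\lambda,
\]
where $n_i=2$ for $i<k$ and $n_k=1$.

Let a superscript $0$ denote the corresponding quantity on $\R^n$ with $t_i=\la y\ra^2$. There each step is an equality, so $K\sum n_i\mathcal F_i^0=1-\frac2p$. By \eqref{V1},
\begin{equation}\label{EF}
E\le-K\sum_in_i(\mathcal F_i-\mathcal F_i^0)+C\mu^\lambda .
\end{equation}

By \eqref{phi}, $X_i$ is a combination with positive coefficients of the powers $t^{-s}$, $n-m+1\le s\le n$. For $s<n$, $t^{-s}$ is a positive multiple of $\int_0^\infty(t+a)^{-n}a^{n-s-1}da$. Hence
\[
X_i(t)=\int_{[0,\infty)}(t+a)^{-n}d\sigma_i(a),
\]
where $\sigma_i$ is a positive atom at $0$ plus a density comparable to $(1+a)^{m-2}$. The relation $\phi_{i+1}=-4(t-1)\phi_i''-2n\phi_i'$ gives $H_i'=-4(t-1)X_i'-4nX_i$. Thus $H_i=\int4(1+a)(t+a)^{-n}d\sigma_i(a)$, and
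\[
\mathcal F_i=\int\mathcal S_{i,a}\,d\sigma_i(a),\qquad \mathcal S_{i,a}=\int_M\frac{|\nabla t_i|^2-4(1+a)}{(t_i+a)^n}.
\]

\emph{The first order inequality.} Let $v_{i,a}=(t_i+a)^{1-n/2}$, $Z=\int_M(t_i+a)^{-n}$, and
\[
\mathcal E_{i,a}=\int_M\big(|\nabla v_{i,a}|^2+\chi v_{i,a}^2\big)-K(1,n)^{-1}Z^{1-\frac2n}.
\]
By conformal invariance, $\mathcal E_{i,a}\ge0$. With $c_n=4/(n-2)^2$ we have
\[
\mathcal S_{i,a}=c_n\mathcal E_{i,a}-c_n\int_M\chi v_{i,a}^2+\Big[c_nK(1,n)^{-1}Z^{1-\frac2n}-4(1+a)Z\Big].
\]
On $\R^n$ we have $\mathcal E^0_{i,a}=0$ and $\int|\nabla t_i|^2(t_i+a)^{-n}=\frac{4n}{n-2}(1+a)Z^0$. So the bracket, as a function of $Z$, attains its maximum $\mathcal S_{i,a}^0$ at $Z^0=c(1+a)^{-n/2}$. It is therefore at least
\[
\mathcal S_{i,a}^0-C(1+a)^{1-\frac n2}(Z/Z^0-1)^2 .
\]
By \eqref{form}, the vanishing of the spherical means, and $t_i\asymp1+d^2$, we have $(Z/Z^0-1)^2\le C\min(1,\mu^2(1+a))^{l+1}$. Integrated against $\sigma_i$, this loss is $O(\omega_{l+1})$, and the term containing $\chi$ is $O(\mu^\lambda)$. Thus \eqref{EF} gives
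\begin{equation}\label{EE}
E\le-c\int_0^1\mathcal E_{0,a}\,da+C\omega_{l+1}.
\end{equation}

\emph{The gain.} In rescaled stereographic coordinates the metric is $\varphi^{4/(n-2)}dz^2$, with $\varphi=1+\mu^l\eta$ on the unit ball $\mathbb B$. The number $\mathcal E_{0,a}$ is the Euclidean Sobolev deficit of $\varphi v_{0,a}=\Xi_a^{1-n/2}$, where
\[
\Xi_a=(t_0+a)\,\varphi^{-2/(n-2)} .
\]
The theorem of Bianchi and Egnell \cite{BE} states that this deficit is at least a constant times the squared $\dot H^1$ distance to the set of extremals.

Let $0\le a\le1$ and $\mathcal Q=\operatorname{span}\{1,z_1,\dots,z_n,|z|^2\}$. As $\mu\to0$, $\Xi_a\to1+a+|z|^2$ uniformly on $\mathbb B$. If $\mathcal E_{0,a}$ is small, a nearby extremal has the form $\Xi^{1-n/2}$ with $\Xi\in\mathcal Q$ close to $1+a+|z|^2$. Both $\Xi$ and $\Xi_a$ are then bounded above and below on $\mathbb B$, and so
\[
\operatorname{dist}_{L^2(\mathbb B)}(\Xi_a,\mathcal Q)^2\le C\mathcal E_{0,a}.
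\]
If $\mathcal E_{0,a}$ is not small, this bound is trivial.

The function $\Xi_a$ is affine in $a$, with slope $1-\frac2{n-2}\mu^l\eta+O(\mu^{2l})$. Since $\eta\notin\mathcal Q$, the slope has distance at least $c\mu^l$ from $\mathcal Q$. Hence $\int_0^1\mathcal E_{0,a}\,da\ge c\mu^{2l}$, and \eqref{EE} gives \eqref{goal}.
\end{proof}

\end{document}
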